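\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\newcommand{\cA}{\mathscr A}
\newcommand{\cS}{\mathcal S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\qbinom}[2]{\genfrac[]{0pt}{}{#1}{#2}_{q}}

\begin{document}

\title[Conjugation in quantum Chevalley groups]
{A short proof of the conjugation theorem\\ for quantum Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berenstein and Greenstein that the
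$q$-exponential of an exceptional brick acts by conjugation on localized Hall
algebras. The Ore property and the action both follow from one count of
extensions. The count needs no orthogonality assumption, so the theorem extends
to the whole Hall algebra of any finitary abelian category.
\end{abstract}

\maketitle

\section{Introduction}

Conjugation by a quantum dilogarithm is a birational transformation of a quantum
torus (\cite{FG}). Indeed, if $yx=q^jxy$ then
\begin{equation}\label{eq:torus}
f(x)\,y\,g(x)=f(x)g(q^jx)\,y
\end{equation}
for all power series $f$ and $g$, and the product $f(t)g(q^jt)$ is rational when
$f$ is the dilogarithm and $g=1/f$. Berenstein and Greenstein \cite{BG} found a
counterpart of this fact for Hall algebras, whose elements seldom $q$-commute.
We will see that the argument for the torus nevertheless carries over.

Let $\cA$ be a finitary abelian category, with Hall algebra $H_\cA$ and completed
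Hall algebra $\widehat H_\cA$ (see Section~\ref{sec:prelim}). Fix an
\emph{exceptional brick} $E$ in $\cA$, that is, an object such that $\kk=\End E$
is a field and $\Ext^1(E,E)=0$. Put $q=|\kk|$. The series
\[
\exp_q([E])=\sum_{n\ge0}\frac{[E]^n}{[n]_q!},\qquad
[n]_q!=\prod_{i=1}^n\frac{q^i-1}{q-1},
\]
is an element of the quantum Chevalley group of $\cA$ introduced in \cite{BG}.
Write $\cS_E$ for the multiplicative monoid generated by the elements
$1+(q-1)q^j[E]$, $j\in\ZZ$. If $B$ is an algebra containing $\cS_E$, then
$B[\cS_E^{-1}]$ denotes the algebra obtained by freely adjoining inverses of
these elements to $B$. We call $\cS_E$ an \emph{Ore set} in $B$ if it contains no
zero divisors and, for all $y\in B$ and $s\in\cS_E$, both $\cS_Ey\cap Bs$ and
$y\cS_E\cap sB$ are non-empty.

\begin{theorem}\label{thm:main}
Let $B$ be any unital subalgebra of $H_\cA$ containing $[E]$. Then $\cS_E$ is an
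Ore set in $B$, the algebra $B[\cS_E^{-1}]$ embeds in $\widehat H_\cA$, and
\[
y\mapsto \exp_q([E])\,y\,\exp_q([E])^{-1}
\]
is an automorphism of $B[\cS_E^{-1}]$.
\end{theorem}

Let $E^\perp$ (respectively, ${}^\perp E$) be the full subcategory of objects $M$
with $\Ext^1(E,M)=0$ (respectively, $\Ext^1(M,E)=0$). Each of them contains $0$
and $E$, and is closed under extensions because $\Ext^1$ is half exact. So we may
take its Hall algebra for $B$, which gives the conjugation theorem of \cite{BG}
in its refined form.

\begin{corollary}[{\cite[Theorems 1.8 and 3.11]{BG}}]\label{cor:BG}
The monoid $\cS_E$ is an Ore set in $H_{E^\perp}$ and in $H_{{}^\perp E}$, and
conjugation by $\exp_q([E])$ is an automorphism of $H_{E^\perp}[\cS_E^{-1}]$ and
of $H_{{}^\perp E}[\cS_E^{-1}]$.
\end{corollary}

We may also take $B=H_\cA$. This case is obtained in
\cite[Theorem 3.11 and Proposition 4.3]{BG} when $E$ is projective or injective,
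or is preprojective or preinjective in a hereditary category. By
Theorem~\ref{thm:main} these restrictions are unnecessary.

The next statement replaces $q$-commutation. It is all that we need to know about
the Hall product.

\begin{proposition}\label{prop:key}
Let $x=(q-1)[E]$. For each $y\in H_\cA$ there exist a finite set $J\subset\ZZ$ and
elements $y_{j,d}\in H_\cA$, $j\in J$, $d\ge0$, such that
\begin{equation}\label{eq:key}
x^a\,y\,x^b=\sum_{j\in J}q^{jb}\,y_{j,a+b},\qquad a,b\ge0.
\end{equation}
\end{proposition}

We prove it in \S\ref{ss:count} by sorting tuples of extension classes according
to their span. It shows that, much as in \eqref{eq:torus}, the element
$f(x)yg(x)$ depends only on finitely many of the series $f(t)g(q^jt)$.
Theorem~\ref{thm:main} then follows in \S\ref{ss:proof} by clearing denominators.

The only earlier proof of Corollary~\ref{cor:BG} that we know is the original one
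\cite[Section 3]{BG}, which goes through ten auxiliary statements. It shows by
induction that certain iterated $q$-commutators vanish, develops a calculus of
such commutators and of higher $q$-derivatives, and computes the conjugates
explicitly with the help of $q$-binomial identities. The Ore conditions are
treated by a separate divisibility argument. None of these steps is used here. We
need only the functional equation of $\exp_q$, and we obtain the Ore conditions
and the automorphism as special cases of a single inclusion.

Two older ideas lie behind Proposition~\ref{prop:key}. Products $[S]^a[S'][S]^b$
of simple objects are computed by counting subspaces in Ringel's proof of the
fundamental relations (\cite{Rin}; see also \cite{CD}, and \cite[Section 3]{KS}
for quivers with oriented cycles). Our count is a version of that computation with
an arbitrary object in the middle. Secondly, for a Chevalley generator $x$ of a
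quantum group, $x^nyx^{-n}$ is a Laurent polynomial in $q^n$. This is used by
Iohara and Malikov \cite{IM} and by Kuroki \cite{Kur} to conjugate by
non-integral powers of $x$, and \eqref{eq:key} is an analogous property which does
not involve $x^{-1}$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\cA$ is an essentially small abelian category which is
\emph{finitary}, meaning that all groups $\Hom(M,N)$ and $\Ext^1(M,N)$ are finite.
We abbreviate $E^{\oplus n}$ to $E^n$. If one of the arguments of $\Hom$ or
$\Ext^1$ is $E$, then the resulting group is a vector space over $\kk=\End E$.
Subspaces and dimensions always refer to this structure.

\subsection{}
The Hall algebra $H_\cA$ is the associative $\QQ$-algebra whose basis consists of
the isomorphism classes $[M]$ of objects, and in which the coefficient of $[K]$ in
$[M][N]$ is the number of subobjects $U\subset K$ with $U\cong N$ and
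$K/U\cong M$ (\cite{Rin}). Put $u_M=|\Aut M|\,[M]$. For $\xi\in\Ext^1(M,N)$, let
$K_\xi$ be the middle term of a sequence $0\to N\to K_\xi\to M\to0$ representing
$\xi$. In this notation Riedtmann's formula \cite{Rie} reads
\begin{equation}\label{eq:Rie}
u_Mu_N=\frac1{|\Hom(M,N)|}\sum_{\xi\in\Ext^1(M,N)}u_{K_\xi}.
\end{equation}
(It is the orbit count for the action of $\Aut K$ on the exact sequences
$0\to N\to K\to M\to0$, whose stabilizers are isomorphic to $\Hom(M,N)$.) In
particular, the element $x=(q-1)[E]=u_E$ satisfies $u_{E^n}x=q^{-n}u_{E^{n+1}}$,
whence
\begin{equation}\label{eq:power}
x^n=q^{-\binom n2}u_{E^n}.
\end{equation}

\subsection{}\label{ss:compl}
We use only the following property of the algebra $\widehat H_\cA\supset H_\cA$:
substituting $x$ for $t$ is a homomorphism $\QQ[[t]]\to\widehat H_\cA$, and
\begin{equation}\label{eq:expand}
f(x)\,y\,g(x)=\sum_{d\ge0}\Big(\sum_{a+b=d}f_ag_b\,x^ayx^b\Big)
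\end{equation}
for all $y\in H_\cA$, $f=\sum f_at^a$ and $g=\sum g_bt^b$. If all objects have
finite length, this is clear for the completion used in \cite{BG}, which is taken
with respect to the grading by the Grothendieck group. In general the product need
not extend to that completion, and Appendix~\ref{app} provides one that is defined
for every finitary category.

\section{Counting extensions and proof of Theorem~\ref{thm:main}}

\subsection{}\label{ss:count}
For a finite dimensional $\kk$-vector space $W$, put
\[
p_W(z)=\prod_{0\le i<\dim W}(z-q^i).
\]
The number of $n$-tuples of vectors spanning $W$ is $p_W(q^n)$, since such tuples
correspond to matrices of size $\dim W\times n$ with independent rows. Note that
$p_W(q^n)=0$ for $0\le n<\dim W$. We regard elements of
$\Ext^1(N,E^n)=\Ext^1(N,E)^n$ and of $\Ext^1(E^n,N)=\Ext^1(E,N)^n$ as $n$-tuples.

\begin{lemma}\label{lem:span}
Let $N$ be an object of $\cA$. For each subspace $W\subset\Ext^1(N,E)$ there is an
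object $N_W$ such that $K_\xi\cong N_W\oplus E^{n-\dim W}$ whenever $n\ge0$ and
$\xi\in\Ext^1(N,E^n)$ spans $W$. Dually, for each subspace $V\subset\Ext^1(E,N)$
there is an object $N^V$ such that $K_\eta\cong N^V\oplus E^{n-\dim V}$ whenever
$\eta\in\Ext^1(E^n,N)$ spans $V$.
\end{lemma}

\begin{proof}
Choose a basis $\omega=(\omega_1,\dots,\omega_w)$ of $W$, view it as an element of
$\Ext^1(N,E^w)$, and put $N_W=K_\omega$. The group $\Aut E^n=\GL_n(\kk)$ acts on
$n$-tuples by linear substitutions and does not change their middle terms. It
takes any tuple spanning $W$ to $(\omega_1,\dots,\omega_w,0,\dots,0)$, whose
middle term is $N_W\oplus E^{n-w}$. The second assertion is the first one for the
opposite category.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By linearity we may assume that $y=u_M$. Put
\[
d=a+b,\qquad m=\dim\Hom(E,M),\qquad \nu=m-\dim\Hom(M,E).
\]
Since $\Ext^1(E,E^b)=0$, the functor $\Hom(E,-)$ is exact on every sequence
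$0\to E^b\to K_\xi\to M\to0$, so $|\Hom(E^a,K_\xi)|=q^{a(b+m)}$. We compute
$x^a(u_Mx^b)$ by \eqref{eq:power} and two applications of \eqref{eq:Rie}. As
$\binom a2+\binom b2+ab=\binom d2$, the result is
\[
x^au_Mx^b=q^{-\binom d2-md+\nu b}
\sum_{\xi\in\Ext^1(M,E^b)}\ \sum_{\eta\in\Ext^1(E^a,K_\xi)}u_{K_\eta}.
\]

Sort the tuples $\xi$ by their span $W\subset\Ext^1(M,E)$, so that
$K_\xi\cong M_W\oplus E^{b-\dim W}$. Because $\Ext^1(E,E)=0$, the classes $\eta$
correspond bijectively to the elements of $\Ext^1(E^a,M_W)$, the middle terms
differing by the summand $E^{b-\dim W}$. Sort these elements in turn by their span
$V\subset\Ext^1(E,M_W)$. By Lemma~\ref{lem:span} we obtain
\begin{equation}\label{eq:count}
x^au_Mx^b=q^{-\binom d2-md}\sum_{(W,V)}q^{\nu b}\,p_W(q^b)\,p_V(q^{d-b})\;
u_{(M_W)^V\oplus E^{d-\dim W-\dim V}},
\end{equation}
where the sum is over the pairs with $\dim W\le b$ and $\dim V\le a$. We may extend
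it to all pairs with $\dim W+\dim V\le d$, since the added terms have coefficient
zero.

For fixed $d$, the right hand side now depends on $b$ only through the values at
$z=q^b$ of the Laurent polynomials $z^\nu p_W(z)p_V(q^d/z)$. The exponents of such
a polynomial lie between $\nu-\dim V$ and $\nu+\dim W$. There are only finitely
many pairs $(W,V)$ altogether, so all these exponents belong to a finite set $J$
which does not depend on $d$. Collecting the coefficients of $z^j$ defines
$y_{j,d}$ and proves \eqref{eq:key}.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $y$ and $J$ be as in Proposition~\ref{prop:key}, and let $f,g\in\QQ[[t]]$. If
$f(t)g(q^jt)$ is a polynomial for every $j\in J$, then $f(x)yg(x)$ is a finite
linear combination of the elements $x^ayx^b$.
\end{corollary}

\begin{proof}
By \eqref{eq:key}, the $d$th term of \eqref{eq:expand} equals
$\sum_{j\in J}\big(\sum_{a+b=d}f_ag_bq^{jb}\big)y_{j,d}$. The inner sum is the
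coefficient of $t^d$ in $f(t)g(q^jt)$, so this term is zero for large $d$.
\end{proof}

\subsection{}\label{ss:proof}
Let $\Sigma\subset\QQ[t]$ be the multiplicative monoid generated by the
polynomials $1+q^jt$, $j\in\ZZ$, so that
$\cS_E=\{\sigma(x):\sigma\in\Sigma\}$. Let $G$ be the subgroup of
$\QQ[[t]]^\times$ generated by $\Sigma$. Both $\Sigma$ and $G$ are stable under
$t\mapsto q^{\pm1}t$. Put $e(t)=\sum_{n\ge0}t^n/\prod_{i=1}^n(q^i-1)$. Then
$e(x)=\exp_q([E])$, and comparing coefficients gives
\begin{equation}\label{eq:func}
e(qt)=(1+t)\,e(t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The elements of $\cS_E$ are invertible in $\widehat H_\cA$, hence are not zero
divisors. Consider the subset $\cS_E^{-1}B=\{s^{-1}y:s\in\cS_E,\ y\in B\}$ of
$\widehat H_\cA$, and define $B\cS_E^{-1}$ similarly. We claim that
\begin{equation}\label{eq:incl}
f(x)\,B\,f(x)^{-1}\subset\cS_E^{-1}B\cap B\cS_E^{-1}
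\qquad\text{for all }f\in G\cup\{e,1/e\}.
\end{equation}
Indeed, take $y\in B$ and let $J$ be as in Proposition~\ref{prop:key}. Each ratio
$f(t)/f(q^jt)$ lies in $G$; for $f=e^{\pm1}$ this follows from \eqref{eq:func}.
Let $\beta_j\in\Sigma$ be a denominator of this ratio, and put
\[
\sigma(t)=\prod_{j\in J}\beta_j(t),\qquad \tau(t)=\prod_{j\in J}\beta_j(q^{-j}t).
\]
Then $\sigma,\tau\in\Sigma$, and Corollary~\ref{cor:finite} applies to the pairs
$(\sigma f,1/f)$ and $(f,\tau/f)$. Since $x,y\in B$, it shows that
$\sigma(x)f(x)yf(x)^{-1}$ and $f(x)yf(x)^{-1}\tau(x)$ lie in $B$. This proves
\eqref{eq:incl}.

First apply \eqref{eq:incl} with $f(x)=s$ and with $f(x)=s^{-1}$, where
$s\in\cS_E$. We get $Bs^{-1}\subset\cS_E^{-1}B$ and $s^{-1}B\subset B\cS_E^{-1}$,
which are the two Ore conditions. Consequently every element of $B[\cS_E^{-1}]$
has the form $s^{-1}y$ with $y\in B$, and its image in $\widehat H_\cA$ vanishes
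only if $y=0$. Thus $B[\cS_E^{-1}]$ is identified with
$\cS_E^{-1}B\subset\widehat H_\cA$.

Now apply \eqref{eq:incl} with $f=e$ and with $f=1/e$. The conjugations by $e(x)$
and by $e(x)^{-1}$ map $B$ into $B[\cS_E^{-1}]$ and fix each $s^{-1}$. Hence both
preserve $B[\cS_E^{-1}]$, and they are inverse to each other.
\end{proof}

\section{Examples}

\subsection{}
The count also yields relations of Serre type. Let $M$ be any object, let $\nu$ be
as in \S\ref{ss:count}, and put
\[
r=\dim\Ext^1(M,E),\qquad l=\dim\Ext^1(E,M),\qquad n=r+l+1.
\]
The map $\Ext^1(E,M_W)\to\Ext^1(E,M)$ is injective because $\Ext^1(E,E)=0$. So
$\dim V\le l$ in \eqref{eq:count}, and for $y=u_M$ we can take
$J=\{\nu-l,\dots,\nu+r\}$. If $\prod_{j\in J}(z-q^j)=\sum_bc_bz^b$, then
$\sum_bc_b\,x^{n-b}u_Mx^b=0$ by \eqref{eq:key}. In terms of Gaussian binomial
coefficients,
\[
\sum_{i=0}^{n}(-1)^iq^{\binom i2+i(\nu-l)}\qbinom{n}{i}[E]^i[M][E]^{n-i}=0.
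\]
The cases $l=0$ and $r=0$ are the two relations of \cite[Proposition 3.9]{BG}.

\subsection{}
Here is a case which Corollary~\ref{cor:BG} does not cover. Let $\cA$ be the
category of finite dimensional $\mathbb F_q$-representations of the quiver
$1\rightleftarrows2$ on which both paths of length two act by zero. Let $E$ and $M$
be its two simple objects. There are non-split sequences
\[
0\to E\to P\to M\to0,\qquad 0\to M\to Q\to E\to0,
\]
so $M$ lies neither in $E^\perp$ nor in ${}^\perp E$. Both extension spaces are one
dimensional and $P$ is injective. Hence there are three pairs $(W,V)$, and for
$d=a+b\ge1$ formula \eqref{eq:count} becomes
\[
x^au_Mx^b=q^{-\binom d2}\big(u_{M\oplus E^d}+(q^b-1)\,u_{P\oplus E^{d-1}}
+(q^a-1)\,u_{Q\oplus E^{d-1}}\big).
\]
Take $f=(1+t)e$ and $g=1/e$. Then $f(t)g(t)=1+t$, $f(t)g(qt)=1$ and
$f(qt)g(t)=(1+t)(1+qt)$, so \eqref{eq:expand} gives
\[
\exp_q([E])\,u_M\exp_q([E])^{-1}
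=(1+x)^{-1}\big(u_M+u_{M\oplus E}-u_P+q\,u_Q+u_{Q\oplus E}\big).
\]

\appendix
\section{Completion}\label{app}

Let $\cA$ be an arbitrary finitary abelian category and put
$\chi(M)=\dim\Hom(E,M)-\dim\Ext^1(E,M)$. A short exact sequence
$0\to N\to K\to M\to0$ gives an exact sequence
\begin{multline*}
0\to\Hom(E,N)\to\Hom(E,K)\to\Hom(E,M)\\
\to\Ext^1(E,N)\to\Ext^1(E,K)\to\Ext^1(E,M),
\end{multline*}
and $\chi(K)-\chi(M)-\chi(N)$ is the dimension of the cokernel of its last map.
Therefore $\chi(K)\ge\chi(M)+\chi(N)$. For $n\in\ZZ$, let $F^n\subset H_\cA$ be the
span of the classes $[M]$ with $\chi(M)\ge n$. These subspaces form a decreasing
filtration with
\[
F^nF^{n'}\subset F^{n+n'},\qquad \bigcup_nF^n=H_\cA,\qquad \bigcap_nF^n=0,
\qquad 1\in F^0,\qquad x\in F^1.
\]
Hence the completion of $H_\cA$ with respect to this filtration is an algebra which
contains $H_\cA$ and has the property stated in \S\ref{ss:compl}.

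The automorphism in Theorem~\ref{thm:main} does not depend on which completion with
that property is used. Indeed, in the notation of \S\ref{ss:proof}, the element
$\sigma(x)e(x)ye(x)^{-1}$ of $B$ is given in each of them by the same finite sum
\eqref{eq:expand}.

\end{document}
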